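# The structure of the string link monoid and the monoid of homology cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$, the monoid of $n$-string links is the semidirect product of a right-angled Artin monoid with the braid group. Likewise, the monoid of irreducible homology cylinders over a surface with boundary is the semidirect product of a right-angled Artin monoid with the Torelli group. We deduce that these monoids embed in groups, compute the centre of the string link monoid, and show that pure string links and homology cylinders are residually torsion-free nilpotent. We also determine the homotopy type of the space of $n$-string links: every component is homotopy equivalent to a product of components of the space of long knots.

## 1. Introduction

Let $\mathrm L_n$ be the monoid of isotopy classes of $n$-string links in $D^2\times I$ under stacking, and let $\mathrm{PL}_n$ be the submonoid of pure ones. Their units are the braid group $B_n$ and the pure braid group $P_n$.

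### Previous results

- Schubert [S] proved that the knot monoid $\mathrm L_1$ is free commutative.
- Blair, Burke and Koytcheff [BBK] determined $\mathrm{PL}_2$. For general $n$ they proved that prime factorizations exist and studied when two primes commute. They asked whether primes can be cancelled.
- Tarkaev [T] proved for all $n$ that the unordered list of prime factors is unique up to multiplying each factor on both sides by braids. He records that the centre is unknown for $n\ge3$. Agol and Zhang [AZ] proved a related uniqueness theorem for guts of sutured decompositions. These results do not determine the monoid, because equivalence up to braids is not compatible with stacking.
- Goda and Sakasai [GS] found abelian quotients of infinite rank of the monoid of irreducible homology cylinders.
- Budney [B1, B2] determined the homotopy type of the space of long knots. Burke–Koytcheff [BK] and Batelier–Ducoulombier [BD] described the space of 2-string links in terms of its prime components. The case $n\ge 3$ is posed as a problem in [BD], where the unknown relations among primes and braids are identified as an obstacle.

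### New results

For a graph with vertex set $V$, the *right-angled Artin monoid* $\mathbb M(V)$ is generated by $V$ subject only to $vw=wv$ for adjacent $v,w$. It embeds in the group $\mathbb A(V)$ with the same presentation [P].

In our graphs each vertex $v$ has a *support* $F(v)$, an isotopy class of connected subsurfaces of a fixed surface. Distinct vertices are adjacent when their supports can be made disjoint. Note that an annulus can be made disjoint from itself.

**Theorem A.** *For every $n\geq2$ there is a set $V_n$ of prime pure string links, with supports in the $n$-holed disc, which is invariant under conjugation by $B_n$ and for which stacking gives isomorphisms*
$$\mathbb M(V_n)\rtimes B_n\cong \mathrm L_n,\qquad \mathbb M(V_n)\rtimes P_n\cong \mathrm{PL}_n .$$
*A pure braid commutes with $v\in V_n$ if and only if it has a representative that is the identity on $F(v)$.*

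Up to conjugation, each generator is obtained from a *simple* $k$-string link (§4) by replacing its strands with parallel copies and adding straight strands. Its support is a $k$-holed disc. For $k=1$ this is a prime knot tied in a bundle of strands. The full stabilizers in $B_n$ are found in §6.

Now let $\Sigma$ be a compact connected oriented surface with $\partial\Sigma\ne\emptyset$ and $\chi(\Sigma)<0$. Let $\Gamma$ be its mapping class group relative to the boundary, and let $\mathcal C$ be the monoid of irreducible homology cobordisms of $\Sigma$. Let $\mathcal I\subset\Gamma$ and $\mathcal{IC}\subset\mathcal C$ consist of the elements acting trivially on $H_1(\Sigma)$. These are the Torelli group and the monoid of irreducible homology cylinders; see [HaM] for background.

**Theorem B.** *There is an $\mathcal I$-invariant set $V\subset\mathcal{IC}$ of primes such that $\mathbb M(V)\rtimes\mathcal I\cong\mathcal{IC}$. The stabilizer of $v\in V$ consists of the elements of $\mathcal I$ that have a representative equal to the identity on $F(v)$.*

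By the Kneser–Milnor theorem, dropping irreducibility only adds a direct factor, the free commutative monoid of homology spheres.

**Corollary C.**

1. *The monoids $\mathrm L_n$ and $\mathcal C$ embed in groups. In particular they are cancellative.*
2. *$\mathrm L_n$ retracts onto $B_n$, and $\mathcal{IC}$ retracts onto $\mathcal I$.*
3. *For $n\ge3$ the centre of $\mathrm{PL}_n$ is $\mathbb Z\times(\mathrm L_1)^{n+1}$. It is generated by the powers of the full twist $\Delta^2$, local knots on the strands, and knots tied in the bundle of all $n$ strands. The centre of $\mathrm L_n$ consists of those elements of this centre whose $n$ local knots agree.*

**Theorem D.** *Any two elements of $\mathrm{PL}_n$, or of $\mathcal{IC}$, are distinguished by a homomorphism to a torsion-free nilpotent group. Hence these monoids embed in bi-orderable groups, and roots in them are unique.*

For string links, Theorem D is predicted by the conjecture that rational finite type invariants are complete. We do not prove that conjecture.

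Write $\mathcal E(L)$ for the component of $L$ in the space of string links, and $\mathcal K(K)$ for the component of $K$ in the space of long knots. A *block* is either one element of $V_n$ with non-annular support, or a nonempty product of elements of $V_n$ with a common annular support.

**Theorem E.** *Let $L$ be an $n$-string link, $n\geq 2$.*

1. *$\mathcal E(L)\simeq\prod_j\mathcal K(K_j)$, where the $K_j$ are the knots whose exteriors are the outermost knot exteriors in the exterior of $L$ (§8).*
2. *Write $L=X_1\cdots X_s\beta$ with blocks $X_i$, a braid $\beta$, and $s$ minimal. Then stacking is a homotopy equivalence $\prod_i\mathcal E(X_i)\to\mathcal E(L)$. If $X_i$ is an annular block given by a knot $K$, then $\mathcal E(X_i)\simeq\mathcal K(K)$.*

The spaces $\mathcal K(K)$ are computed in [B2], so this gives the homotopy type of every component, including the prime ones.

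The cut-and-paste of surfaces in §5 follows ideas of Scharlemann–Thompson [ST] and Kakimizu [K]. Similar operations appear in [AZ, T].

## 2. Mapping classes

A *curve* is a non-contractible simple closed curve; it may be peripheral. A *subsurface* of $\Sigma$ lies in the interior and is bounded by curves. We write $T_a$ for the Dehn twist about $a$. A mapping class is *off* $F$ if it has a representative that is the identity on $F$.

**Lemma 2.1.**

(a) *A mapping class that fixes every oriented curve of $F$ up to isotopy is off $F$.*

(b) *There are finite-dimensional rational representations $\rho_k$ of $\Gamma$, with trivial common kernel, in which $\mathcal I$ acts unipotently.*

(c) *Let $\varphi\in\mathcal I$ and $m\geq1$. If $\varphi^m$ commutes with $T_a$ for every curve $a\subset F$, then $\varphi$ is off $F$.*

*Proof.* (a) This is the Alexander method [FM, §2.3]. Make the map the identity near $\partial F$. On $F$ it is then a product of boundary twists, which can be pushed out of $F$.

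(b) Cap all boundary components but one with one-holed tori, obtaining $\Sigma'$. Then $\Gamma$ injects into the mapping class group of $\Sigma'$ [FM, Theorem 3.18], so it acts faithfully on the free group $\pi=\pi_1\Sigma'$. Let $\rho_k$ be the action on $\mathbb Q\pi/J^k$, where $J$ is the augmentation ideal. We have $\bigcap J^k=0$, and $\mathcal I$ acts trivially on $J^i/J^{i+1}=H_1(\Sigma';\mathbb Q)^{\otimes i}$.

(c) The unipotent matrix $\rho_k(\varphi)$ is a polynomial in $\rho_k(\varphi^m)$. So $\varphi$ commutes with $T_a$ and fixes $a$. If $a$ is nonseparating, its orientation is preserved because its homology class is. If $a$ is separating, its orientation is preserved because $\varphi$ fixes $\partial\Sigma$ and cannot exchange the sides of $a$. Apply (a). ∎

## 3. Cylinders

A *cylinder* is a compact connected oriented irreducible 3-manifold $M$ with $\partial M=R_-\cup\partial_vM\cup R_+$, where $\partial_vM$ is a nonempty union of annuli joining $R_-$ to $R_+$, and $H_*(M,R_\pm;\mathbb Z)=0$. The *bottom* $R_-$ and the *top* $R_+$ are then connected and homeomorphic. Since $H_2(M;\mathbb Z/2)=0$, every closed surface in $M$ separates.

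A *marking* over a surface $F$ is an orientation-preserving identification $\partial M=\partial(F\times I)$ respecting the three parts. Marked cylinders up to diffeomorphism form a monoid $\mathcal C(F)$ under stacking, and $\mathcal C=\mathcal C(\Sigma)$.

We use three kinds of properly embedded surfaces.

- A *product annulus* joins a curve in $R_-$ to a curve in $R_+$.
- A *product disc* is a square with two opposite sides in $R_-$ and $R_+$ and the other two in $\partial_vM$. It is *essential* if its bottom arc is essential in $R_-$.
- A *level* is a connected surface $S$ with $\chi(S)=\chi(R_-)$ whose boundary consists of one core circle of each component of $\partial_vM$.

Isotopies preserve $R_\pm$ unless we say otherwise. Inessential circles of intersection between incompressible surfaces are removed by isotopy without comment.

**Lemma 3.1.** *Let $M$ be a cylinder.*

(a) *Cutting $M$ along disjoint product annuli and product discs gives cylinders.*

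(b) *Let $S$ be a surface whose boundary consists of one core circle of each component of $\partial_vM$. Exactly one component $S_0$ has boundary, and $\chi(S_0)\le\chi(R_-)$. If equality holds, $S_0$ cuts $M$ into two cylinders.*

(c) *Let $S$ be $R_-$, $R_+$ or a level. Then $S$ is $\pi_1$-injective, and loops in $S$ that are freely homotopic in $M$ are freely homotopic in $S$.*

(d) *If $M$ is a product, so are the cylinders obtained in (a) and (b).*

(e) *If $M$ is marked and $M\varphi=M$ for a mapping class $\varphi$, then $\varphi=1$.*

*Proof.* (a) Use the Mayer–Vietoris sequence, since a product annulus or disc has no homology relative to its bottom or top.

(b) The only relation among the boundary circles in $H_1(M;\mathbb Z/2)=H_1(R_-;\mathbb Z/2)$ is that their sum vanishes. So one component $S_0$ contains all of them. It is homologous mod 2 to $R_-$, so it separates $M$ into $M_-\supset R_-$ and $M_+\supset R_+$.

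The maps $H_1(R_\pm)\to H_1(M_\pm)$ are split injective; call their cokernels $C_\pm$. Mayer–Vietoris gives $H_2(M_\pm)=0$ and $H_1(S_0)\cong H_1(R_-)\oplus C_-\oplus C_+$. This group is free, so $\chi(S_0)\le\chi(R_-)$, with equality exactly when $C_\pm=0$. In that case $H_*(M_\pm,R_\pm)=0$, and duality gives $H_*(M_\pm,S_0)=0$.

(c) We have $H_*(M,S)=0$. By Stallings' theorem [St], $\pi_1S\to\pi_1M$ is an isomorphism on all lower central quotients. These quotients distinguish both elements and conjugacy classes of a free group [LS, Proposition I.4.8].

(d) A cylinder is a product if and only if its bottom, or equivalently its top, is $\pi_1$-surjective [He, Theorem 10.2]. For (b), use the inclusions $\pi_1R_\pm\subset\pi_1M_\pm\subset\pi_1M$. For (a), the groups $\pi_1R_-\subset\pi_1M$ split over the same graph with the same edge groups. By normal forms, their equality forces equality of the vertex groups.

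(e) There is a diffeomorphism $g$ of $M$ that is the identity on $R_-\cup\partial_vM$ and induces $\varphi^{\pm1}$ on $R_+$. It acts trivially on the lower central quotients of $\pi_1M$. Let $\alpha$ be a proper arc in $R_+$, and close it to a loop $\lambda$ through $R_-\cup\partial_vM$. Then $g(\alpha)\alpha^{-1}=g(\lambda)\lambda^{-1}$ dies in all lower central quotients of $\pi_1R_+$, so it is trivial. Thus $\varphi$ fixes every arc. ∎

So the units of $\mathcal C$ are the products, and they form a copy of $\Gamma$. A level is *proper* if neither side is a product. A cylinder is *prime* if it is not a product and has no proper level.

The *height* $h(M)$ is the largest number of non-units in a factorization of $M$. It is finite, because a compact 3-manifold contains only boundedly many disjoint, pairwise non-parallel, incompressible surfaces of bounded first Betti number, apart from boundary-parallel discs and annuli [FF]. Hence every non-unit is a product of primes.

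For a connected subsurface $F\subset\Sigma$ and $N\in\mathcal C(F)$, put
$$\iota_F(N)=N\cup(\overline{\Sigma\smallsetminus F}\times I)\in\mathcal C .$$
The map $\iota_F$ is a homomorphism, and it takes non-units to non-units by Lemma 3.1(d). A cylinder is *supported on* a subsurface if it is a product of such elements over the components of that subsurface.

Cylinders supported on disjoint subsurfaces commute. In particular $\iota_F(N)$ commutes with mapping classes that are off $F$. The conjugate $\varphi\,\iota_F(N)\varphi^{-1}$ is supported on $\varphi(F)$. If product annuli and discs cut $M$ into pieces $N_i$ with bottoms $F_i$, then marking the pieces gives $M=\prod\iota_{F_i}(N_i)\cdot\varphi$ for a unit $\varphi$.

A marked cylinder over an annulus is an irreducible exterior of a framed oriented knot in a homology sphere, and stacking is connected sum. Such knots factor uniquely into primes, by Schubert [S] in $S^3$ and Miyazaki [Mi] in general. Thus
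$$\mathcal C(\text{annulus})=\mathbb Z\times(\text{a free commutative monoid}).\tag{1}$$

**Lemma 3.2.** *Let $B\subset M$ be a $\pi_1$-injective properly embedded annulus with $\partial B\subset R_-$. Then $\partial B$ bounds an annulus $a\subset R_-$, and $B\cup a$ bounds a cylinder $E$ over $a$. The frontier of a neighbourhood of $R_-\cup E$ is a level, and it splits $M$ as $\iota_a(E)M'$. If $E$ is a product, $B$ is parallel to $a$. The symmetric statement holds for $R_+$.*

*Proof.* The annulus $a$ exists by Lemma 3.1(c), and the closed surface $B\cup a$ separates. The frontier in question is a copy of $(R_-\smallsetminus a)\cup B$, so it is a level. The region below it is $E\cup(\overline{R_-\smallsetminus a}\times I)$. Apply Lemma 3.1(a) and (b). ∎

The next lemma is vacuous for planar $\Sigma$, where $\mathcal{IC}=\mathcal C$.

**Lemma 3.3.** *For every $N\in\mathcal C(F)$ there is a mapping class $\varphi$ of $F$ with $\iota_F(N\varphi)\in\mathcal{IC}$.*

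*Proof.* Attach bands joining the boundary components of $\Sigma$. This is injective on homology, so we may assume that $\partial\Sigma$ is connected.

Let $W\subset H=H_1(\Sigma)$ be the image of $H_1(F)$. The action $\sigma$ of $\iota_F(N)$ on $H$ is symplectic and satisfies $(\sigma-1)H\subset W$. Hence it fixes $W^\perp$. Write $W=W_0\oplus R$, where $W_0$ comes from the handles of $F$ and $R\subset W^\perp$ is spanned by $\partial F$. A maximal nonseparating family of boundary curves $c_j$ of $F$ is a basis of the direct summand $R$.

We modify $\sigma$ by mapping classes of $F$ in three steps.

1. Using the handles, make $\sigma$ trivial on $W/R$.
2. For $x$ in a geometric basis of $W_0$, the map $T_{x+c_j}T_x^{-1}$ sends $y\in W_0$ to $y\pm\langle x,y\rangle c_j$. Use these maps to make $\sigma$ fix $W_0$.
3. Now $\sigma(y)=y+\sum s_{ij}\langle c_i,y\rangle c_j$ for a symmetric integer matrix $(s_{ij})$. Remove it using the twists $T_{c_j}$ and $T_{c_i+c_j}$.

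All the classes used are represented by curves in $F$. ∎

## 4. Primes

A cylinder $N$ is *simple* if it is prime, it has no essential product disc, and every product annulus in it is parallel to a component of $\partial_vN$. Cutting a simple cylinder along disjoint product annuli leaves products and one copy of the cylinder.

Over an annulus, a non-product has no essential product disc, since cutting along one would leave a ball. So over an annulus, simple is the same as prime.

**Lemma 4.1.** *Every prime of $\mathcal C$ has the form $\iota_F(N)\varphi$ with $N$ simple and $\varphi\in\Gamma$.*

*Proof.* Among expressions $\iota_F(N)\varphi$ with $F$ connected, minimize $3\,\mathrm{genus}(F)+|\pi_0\partial F|$. The cylinder $N$ is prime, so we may assume that $F$ is not an annulus.

Cutting $N$ along a product annulus or disc leaves exactly one non-product piece. For an essential disc, or an annulus with non-peripheral bottom, this piece has smaller complexity, which is impossible. An annulus with peripheral bottom cuts off a cylinder over an annulus, and by minimality this is a product. ∎

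The same proof applies to primes of $\mathcal C(F)$ for any connected subsurface $F$.

**Lemma 4.2.** *Let $N$ be simple over a surface that is not an annulus. Then every $\pi_1$-injective properly embedded annulus in $N$ that misses $\partial R_\pm$ is boundary parallel.*

*Proof.* Slide any boundary curve lying on $\partial_vN$ into $R_-$. If the result is a product annulus, use the definition.

Otherwise Lemma 3.2 gives a cylinder $E$ over an annulus. Suppose $E$ is not a product. As $N$ is prime, it equals $\iota_a(E)$ up to a unit. So $E$ is the non-product piece left by cutting $N$ along two product annuli. It is therefore a copy of $N$, contrary to the hypothesis. ∎

**Proposition 4.3.** *Let $A=\iota_F(N)$ with $N$ simple.*

(a) *The bottom of every product annulus or product disc in $A$ can be isotoped off $F$. This also holds if $F$ is an annulus and $N$ is any non-product.*

(b) *If $F$ is not an annulus, any disjoint union of product annuli can be isotoped off $N$.*

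(c) *If $A=\iota_{F'}(N')\varphi$ with $N'$ simple, then $F'$ is isotopic to $F$. If $F$ is not an annulus, then $N'$ is isotopic to $N$ in $A$.*

(d) *$A$ is prime.*

*Proof.* Let $\mathcal B=\partial F\times I$ be the frontier of $N$.

(a), (b). Let $\mathcal B'$ be a product disc or a disjoint union of product annuli. Put its boundary in minimal position with $\partial\mathcal B$ in both $R_-$ and $R_+$.

An arc of $\mathcal B\cap\mathcal B'$ with both ends on $R_-$ would cut a disc from each surface. This gives two subarcs of the boundaries that are homotopic rel endpoints in $A$, hence in $R_-$, contradicting minimal position. The same holds for $R_+$. If there were arcs joining $R_-$ to $R_+$, some component of $\mathcal B'\cap N$ would be a product disc, and it would be essential by minimal position.

So there are no arcs, and the bottom of $\mathcal B'$ misses $\partial F$. This proves (a) for discs, and for annuli when $F$ is an annulus.

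If $F$ is not an annulus, the components of $\mathcal B'\cap N$ are boundary parallel by Lemma 4.2. None has both ends on $R_-$ or both on $R_+$, so each is parallel into a neighbourhood of a component of $\partial_vN$. Push them out of $N$, outermost first. This proves (b) and the rest of (a).

(c) Suppose $F$ is not an annulus. By (b), move the frontier of $N'$ off $N$. By Lemma 3.1(d), $N$ does not lie in the product complement of $N'$. So $N\subset N'$ is the non-product piece left by cutting $N'$ along $\mathcal B$, and it is isotopic to $N'$. The same argument applies if $F'$ is not an annulus.

If both are annuli, (a) shows that their cores can be isotoped off exactly the same curves and proper arcs. The cores are therefore isotopic.

(d) Let $S$ be a level that meets $\mathcal B$ minimally. It meets each component of $\mathcal B$ in an odd number of core circles. Suppose some component contains at least three. These are parallel in $S$ by Lemma 3.1(c). So $\mathcal B$ cuts from $S$ two adjacent annuli, one inside $N$ and one outside.

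If $F$ is not an annulus, the inside one is parallel into $\mathcal B$ by Lemma 4.2. If $F$ is an annulus, the outside one has both ends on one component of $\mathcal B$, because $\Sigma$ is not a torus. It lies in a product, so it is parallel into $\mathcal B$. Both cases contradict minimality.

Thus $S$ meets each component of $\mathcal B$ once. By Lemma 3.1(b) and additivity of $\chi$, it meets every piece of $A$ in a level. Since $N$ is prime, one side of $S$ is a union of products. So $S$ is not proper. ∎

We call $F$ the *support* of $\iota_F(N)$. The next proposition is the source of the semidirect product.

**Proposition 4.4.** *Let $A=\iota_F(N)$ with $N$ simple. If $\varphi A=A\psi$ with $\varphi\in\mathcal I$ and $\psi\in\Gamma$, then $\varphi$ is off $F$ and $\psi=\varphi$.*

*Proof.* Since $\varphi A\varphi^{-1}=A\psi\varphi^{-1}$, Proposition 4.3(c) shows that $\varphi$ preserves $F$. If $F$ is an annulus, then $\varphi$ is off $F$ by Lemma 2.1(c).

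Otherwise we use Johannson's theorem [J, Corollary 27.6]: for a Haken manifold with a complete and useful boundary pattern, the twists along admissible essential annuli and tori generate a subgroup of finite index in the admissible mapping class group.

Give $A$ the pattern consisting of $R_\pm$ and the components of $\partial_vA$. This pattern is useful, because its faces are incompressible, a two-faced disc can be slid into $R_\pm$, and three-faced discs do not exist.

Every curve in which an admissible essential annulus meets $R_-$ can be isotoped off $F$:

- For a product annulus this is Proposition 4.3(a).
- If the other end lies on $\partial_vA$, the curve is peripheral by Lemma 3.1(c).
- Both ends cannot lie on $R_-$. By Lemma 3.2, the prime $A$ would then have annular support, contradicting Proposition 4.3(c).

The equation $\varphi A=A\psi$ gives an admissible diffeomorphism of $A$ inducing $\varphi$ on $R_-$. By Johannson's theorem, some power $\varphi^m$ with $m\ge1$ is a product of twists about curves that can be isotoped off $F$. Lemma 2.1(c) shows that $\varphi$ is off $F$.

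In both cases $A\varphi=\varphi A=A\psi$, so $\psi=\varphi$ by Lemma 3.1(e). ∎

## 5. Proof of Theorem B

Call $V\subset\mathcal{IC}$ a *basis* if:

- its elements have the form $\iota_F(N)$ with $N$ simple;
- it is invariant under conjugation by $\mathcal I$;
- every prime in $\mathcal{IC}$ is uniquely $v\varphi$ with $v\in V$ and $\varphi\in\mathcal I$.

A basis exists. By Lemmas 4.1 and 3.3, each $\mathcal I$-double coset of primes in $\mathcal{IC}$ contains an element $A=\iota_F(N)$ with $N$ simple. Choose one from each double coset and take all their $\mathcal I$-conjugates. If $\alpha A\alpha^{-1}\varphi=\beta A\beta^{-1}\psi$, then Proposition 4.4 shows that $\beta^{-1}\alpha$ commutes with $A$ and that $\varphi=\psi$.

Fix any basis $V$. Its stabilizers are given by Proposition 4.4. Put $\mathcal M=\mathbb M(V)\rtimes\mathcal I$. Stacking defines a homomorphism $\mu:\mathcal M\to\mathcal{IC}$. It is onto, because Lemma 3.3 lets us mark the levels of a prime factorization so that all factors lie in $\mathcal{IC}$. It remains to prove that $\mu$ is injective.

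**Lemma 5.1.** *Elements $P,Q\in\mathcal{IC}$ supported on disjoint subsurfaces have commuting preimages in $\mathcal M$.*

*Proof.* For a subsurface $F$, let $F^+$ be its union with a thin collar of $\partial\Sigma$. We first observe:

$(*)$ *If $A$ and $A\theta$ are both supported on $F$, where $\theta\in\Gamma$, then $\theta$ is supported on $F^+$.*

Indeed, in both $A$ and $A\theta$ the bottom and top copies of an oriented curve outside $F$ are homotopic. By Lemma 3.1(c), $\theta$ fixes every such curve, and Lemma 2.1(a) applies.

Let $\mathcal M_F\subset\mathcal M$ be generated by the $v\in V$ whose supports can be isotoped into $F$, together with the elements of $\mathcal I$ supported on $F^+$. If $F$ and $F'$ are disjoint, then $\mathcal M_F$ and $\mathcal M_{F'}$ commute. So it suffices to show that every $P\in\mathcal{IC}$ supported on $F$ lies in $\mu(\mathcal M_F)$.

Factor $P$ into primes over the components of $F$. Apply Lemmas 4.1 and 3.3, and move the units to the right by conjugation. This writes $P$ as a product of elements $\iota_{F_i}(N_i)\in\mathcal{IC}$, with $N_i$ simple and $F_i\subset F$, followed by an element of $\mathcal I$ supported on $F$. Write $\iota_{F_i}(N_i)=v_i\varphi_i$. Then $F(v_i)=F_i$ by Proposition 4.3(c), and $\varphi_i$ is supported on $F_i^+$ by $(*)$. ∎

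We show by induction on $h(M)$ that each $M\in\mathcal{IC}$ has a unique preimage $\widetilde M$. For $h(M)\le1$ this follows from the definition of a basis.

Let $h(M)\ge2$. A proper level $S$, suitably marked, gives $M=M_1M_2$ with $M_i\in\mathcal{IC}$ of smaller height. Put
$$f(S)=\widetilde M_1\widetilde M_2\in\mathcal M.$$
This does not depend on the marking of $S$. Since the elements of $V$ are prime, every preimage of $M$ has the form $f(S)$.

Disjoint proper levels have the same value of $f$. Indeed, they give $M=M_1M_2M_3$, and by induction both values equal $\widetilde M_1\widetilde M_2\widetilde M_3$. Lemma 5.1 and induction also give:

$(**)$ *Suppose $M=PQ\varphi$, where $P,Q$ are non-units supported on disjoint subsurfaces. Then $f$ has the same value on the levels $P\,|\,Q\varphi$ and $Q\,|\,P\varphi$.*

Here we may take $P,Q\in\mathcal{IC}$ by Lemma 3.3.

Suppose $f$ is not constant. Choose transverse proper levels $S,T$ with disjoint boundaries and $f(S)\ne f(T)$, with $|S\cap T|$ minimal among all such pairs. Then $S\cap T$ is a nonempty union of non-contractible circles. By Lemma 3.1(c), two of them are parallel in $S$ if and only if they are parallel in $T$.

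### Case 1: no two circles are parallel

Let $U_-$ be the frontier of the region below both $S$ and $T$. Let $U_+$ be the frontier of the region above both. Push each slightly into its region, so that it misses $S\cup T$. Each has one boundary circle on every vertical annulus, and
$$\chi(U_-)+\chi(U_+)=\chi(S)+\chi(T)=2\chi(\Sigma).$$
A closed component of $U_\pm$ is made of pieces of $S$ and $T$ that are neither discs nor annuli, so it has negative Euler characteristic. Lemma 3.1(b) therefore forces $U_-$ and $U_+$ to be levels.

Neither is proper, since otherwise $f(S)=f(U_\pm)=f(T)$. So $U_\pm$ is parallel to $R_\pm$, and we may identify $M$ with the region between $U_-$ and $U_+$.

Through each circle of $S\cap T$ passes a short product annulus from $U_-$ to $U_+$. These annuli cut $M$ into pieces of two kinds. In the first kind, $S$ is parallel to the top and $T$ to the bottom. In the second kind it is the reverse.

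Collect the pieces of the first kind into $P$ and those of the second kind into $Q$. Then $M=PQ\varphi$, the level $S$ is $P\,|\,Q\varphi$, and the level $T$ is $Q\,|\,P\varphi$. This contradicts $(**)$.

### Case 2: two circles are parallel

Let $c$ be their homotopy class. Then $T$ contains an annulus $B$ with core $c$ that meets $S$ exactly in $\partial B$. Apply Lemma 3.2 to $B$ on the side of $S$ that contains it. We obtain a level $S'$ disjoint from $S$ with $|S'\cap T|\le|S\cap T|-2$.

By minimality, $S'$ is not proper. So, up to a unit, one side of $S$ is supported on an annulus with core $c$. After an isotopy, $S$ is therefore the level given by Lemma 3.2 for an annulus $B_S$ with core $c$ and with both ends on $R_-$ or both on $R_+$. Let $E_S$ be the submanifold that $B_S$ cuts off. The same argument for $T$ gives $B_T$ and $E_T$.

If $E_S$ and $E_T$ meet the same surface $R_\pm$, their base annuli are isotopic by Lemma 3.1(c), and we arrange that one lies in the interior of the other. Make $B_S$ and $B_T$ meet transversely in core circles. If $E_S\cap E_T=\emptyset$, they are attached to opposite ends of $M$. Then $S$ and $T$ are disjoint, a contradiction.

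So $E_S\cup E_T$ is connected. Its boundary is made of annuli, so it consists of tori. Each of these tori that misses $\partial M$ bounds a complementary region missing $\partial M$. Add these regions to $E_S\cup E_T$ and call the result $Z$. It meets $\partial M$ in one or two annuli.

*Suppose $Z\cap\partial M$ is one annulus $a$,* say in $R_-$. Then the frontier of $Z$ is an annulus. Lemma 3.2 gives a level $S^*$ splitting $M$ as $\iota_a(Z)M'$, and $S^*$ can be taken disjoint from both $S$ and $T$. It cannot be proper, so $M'$ is a unit.

*Suppose $Z$ meets $R_-$ in an annulus $a$ and also meets $R_+$.* Say $E_S$ is attached to $R_-$. Consider a loop that runs through $Z$ from $R_-$ to $R_+$ and returns along $\partial M$. If the two annuli lay on different tori of $\partial Z$, this loop would cross a pushed-in copy of one torus exactly once. That is impossible, since closed surfaces separate.

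So $\partial Z$ is one torus, and the frontier of $Z$ is a pair of product annuli. Thus $M=PQ\varphi$, where $P=\iota_a(Z)$ and $Q$ is supported away from $a$. The level $P\,|\,Q\varphi$ can be taken disjoint from $S$, and the level $Q\,|\,P\varphi$ disjoint from $T$. By $(**)$, $Q$ must be a unit.

In both situations $M=\iota_a(Z)\varphi$ for some unit $\varphi$, and $S$ and $T$ come from factorizations of $Z$ in $\mathcal C(a)$.

For each prime $E\in\mathcal C(a)$, write $\iota_a(E)=v_E\theta_E$ with $v_E\in V$ and $\theta_E\in\Gamma$. The letter $v_E$ has support $a$ and does not change when $E$ is multiplied by a unit. These letters commute in $\mathbb M(V)$. By $(*)$, each $\theta_E$ is a product of twists about $a$ and $\partial\Sigma$, so it commutes with all of them.

By (1), $f(S)$ and $f(T)$ therefore have the same $\mathbb M(V)$-coordinate, namely the product of the $v_E$ over the prime factors of $Z$. By Lemma 3.1(e) they have the same $\mathcal I$-coordinate. This contradiction proves Theorem B. ∎

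## 6. String links

Let $\Sigma_n$ be the $n$-holed disc. Here $\mathcal{IC}=\mathcal C$ and $\mathcal I=P_n\times\mathbb Z^n$.

Taking marked exteriors embeds the monoid $\mathrm{PL}_n\times\mathbb Z^n$ of framed pure string links in $\mathcal C(\Sigma_n)$, since diffeomorphisms of a 3-ball rel boundary are isotopic to the identity. The image is closed under taking factors, because a level caps off to a disc that cuts $D^2\times I$ into two balls. We give unframed links the zero framing.

Up to the action of $B_n$, a connected subsurface $F\subset\Sigma_n$ is a round disc with $k\ge1$ round holes, containing $n_1,\dots,n_k\ge1$ strands. If $\iota_F(N)$ is a string link, so is $N$, as one sees by filling in the holes. For zero-framed $N$, the link $\iota_F(N)$ is obtained by replacing the $i$th strand of $N$ with $n_i$ parallel copies and adding straight strands.

We must extend Proposition 4.4 to non-pure braids.

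**Lemma 6.1.** *Every $B_n$-double coset of primes contains a pure link $A=\iota_F(N)$, with $N$ simple, such that $\beta A=A\beta'$ implies $\beta=\beta'$ for all $\beta,\beta'\in B_n$.*

*Proof.* By Lemma 4.1, the double coset contains some $\iota_F(N)$ with $F$ round and $N$ a simple zero-framed pure $k$-string link. Let
$$H=\{b\in B_k: bN=Nb'\text{ for some }b'\in B_k\}.$$
By Lemma 3.1(e), $b'$ is determined by $b$. The map $b\mapsto b'$ is a homomorphism that preserves the underlying permutations.

*Step 1: after multiplying $N$ by a pure braid, $H$ centralizes $N$.* We may assume $k\ge2$. Proposition 4.4, applied to $\Sigma_k$, gives $H\cap P_k=\langle\Delta^2\rangle$. So $H$ is torsion-free and virtually cyclic, hence cyclic. Choose a generator $b$ with $b^m=\Delta^2$ and $m\ge1$. Then also $(b')^m=\Delta^2$. If $m=1$ we are done.

Let $m\ge2$. By the Kerékjártó–Eilenberg classification of periodic braids (see [GM]), all $m$th roots of $\Delta^2$ are conjugate to one braid: the rotation through $2\pi/m$ of a rotationally symmetric configuration. So $b=\gamma b'\gamma^{-1}$ for some $\gamma$, and the permutation of $\gamma$ commutes with that of $b$.

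Every permutation commuting with that of $b$ is realized by a braid commuting with $b$. Indeed, symmetric motions of the configuration can permute the free orbits and rotate each orbit separately. So we may take $\gamma$ pure. Then $bN\gamma^{-1}=Nb'\gamma^{-1}=N\gamma^{-1}b$. Replace $N$ by $N\gamma^{-1}$, which does not change $H$.

*Step 2.* Put $A=\iota_F(N)$ and suppose $\beta A=A\beta'$. By Proposition 4.3(c), $\beta$ preserves $F$. So $\beta$ is a product of three braids:

- one that moves the outer disc of $F$ as a single thick strand;
- one supported inside the holes of $F$;
- a cable of some $b\in B_k$.

The first two commute with $A$. If $k=1$, then $b=1$.

If $k\ge2$, the equation $\beta A=A\beta'$ gives a diffeomorphism of the exterior of $A$. By Proposition 4.3(c), it can be isotoped to preserve $N$. Its restriction to $N$ induces $b$ on the bottom, up to a power of $\Delta^2$. Hence $b\in H$, and $b$ commutes with $N$. Cabling with the zero framing respects stacking, so the cable of $b$ commutes with $A$.

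Thus $A\beta=\beta A=A\beta'$, and $\beta=\beta'$ by Lemma 3.1(e). ∎

The proof also shows that the stabilizer of $A$ in $B_n$ consists of the braids that preserve $F$ and induce an element of $H$.

**Proof of Theorem A.** Choose one $A$ as in Lemma 6.1 from each double coset of primes, and let $V_n$ consist of all their $B_n$-conjugates. As at the start of §5, every prime string link is uniquely $v\beta$ with $v\in V_n$ and $\beta\in B_n$.

So $V_n$ extends to a basis of $\mathcal C(\Sigma_n)$ whose other elements are not string links. Theorem B, which was proved for any basis, gives $\mathrm{PL}_n\cong\mathbb M(V_n)\rtimes P_n$ and the stabilizers in $P_n$.

Finally, multiplication by a fixed braid identifies $\mathrm{PL}_n$ with the set of string links having that braid's permutation. Hence $\mathbb M(V_n)\rtimes B_n\to\mathrm L_n$ is bijective. ∎

**Proof of Corollary C.** Part (2) is immediate, and $\mathrm L_n$ embeds in $\mathbb A(V_n)\rtimes B_n$.

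By Lemma 3.3, $\mathcal C=\mathcal{IC}\cdot\Gamma$. The group $\Gamma$ acts by conjugation on $\mathcal{IC}$, hence on its universal group $U=\mathbb A(V)\rtimes\mathcal I$. The pairs $(\varphi^{-1},\varphi)$ with $\varphi\in\mathcal I$ form a normal subgroup of $U\rtimes\Gamma$. The map $M\gamma\mapsto(M,\gamma)$ is a well-defined homomorphism from $\mathcal C$ to the quotient. It is injective because $\mathcal{IC}\to U$ is. This proves (1).

The elements listed in (3) are supported in a collar of $\partial\Sigma_n$, so they are central in $\mathrm{PL}_n$. Conversely, let $m\beta$ be central in $\mathrm{PL}_n$ or $\mathrm L_n$, with $m\in\mathbb M(V_n)$. Then $\beta$ is central in $P_n$ or $B_n$, so it is a power of $\Delta^2$. Hence $P_n$ centralizes $m$ and permutes its finitely many letters.

By Proposition 4.4 and Lemma 2.1(c), every pure braid is off the support of every letter of $m$. These supports therefore contain only peripheral curves. As $n\ge3$, they are peripheral annuli. The statement for $\mathrm L_n$ follows because $B_n$ acts on these elements by permuting the local knots. ∎

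## 7. Residual nilpotence

Since $\mathrm{PL}_n\subset\mathcal{IC}(\Sigma_n)$, it suffices to prove Theorem D for $\mathcal{IC}=\mathbb M(V)\rtimes\mathcal I$.

**Lemma 7.1.** *A pair of pants $F\subset\Sigma$ cannot be disjoint from $F'=\varphi(F)$ when $\varphi$ represents an element of $\mathcal I$.*

*Proof.* Suppose they are disjoint, and use primes to denote images under $\varphi$.

Suppose first that a boundary curve $a$ of $F$ separates $\Sigma$. Each side of $a$ has positive genus or contains a component of $\partial\Sigma$, so it meets its own image. Let $G$ be the side not containing $F$. Since $a\cap a'=\emptyset$, it follows that $G$ and $G'$ are nested. They are homeomorphic, so they differ by an annulus. This annulus contains $F$ or $F'$, which is impossible.

Otherwise, no two boundary curves $a,b$ of $F$ together separate $\Sigma$. Since $[a]=[a']$, the union $a\cup a'$ cuts $\Sigma$ into two pieces, one containing $F$ and the other containing $F'$. The curve $b$ does not separate its piece. So some loop crosses $b$ once and misses $b'$, contradicting $[b]=[b']$. ∎

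Fix $v\in V$, a curve $a\subset F(v)$, an index $k$, and a linear form $\lambda$ on matrices. Define a function on $V$ by
$$\varphi v\varphi^{-1}\longmapsto\lambda\big(\rho_k(T_{\varphi(a)})\big)\qquad(\varphi\in\mathcal I),$$
and by zero outside the orbit of $v$. It is well defined by Proposition 4.4.

Let $\mathcal P$ be the algebra generated by these functions and the indicator functions of orbits. It is a union of finite-dimensional unipotent $\mathcal I$-modules. By Lemma 2.1(b) and (c), it separates the points of $V$. So its elements take arbitrarily prescribed values on any finite subset of $V$.

**Lemma 7.2.** *If $v\ne w$ are not adjacent, there is a function $e\in\mathcal P\otimes\mathcal P$ on $V\times V$ that vanishes on all adjacent pairs and has $e(v,w)=1$.*

*Proof.* Suppose that curves $a\subset F(v)$ and $b\subset F(w)$ intersect essentially. Then $T_aT_b\ne T_bT_a$. For suitable $k$ and $\lambda$, take
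$$e(\varphi v\varphi^{-1},\psi w\psi^{-1})=\lambda\big(\rho_k(T_{\varphi(a)}T_{\psi(b)})-\rho_k(T_{\psi(b)}T_{\varphi(a)})\big),$$
and let $e$ be zero on other pairs of orbits.

If there are no such curves, the boundary of each support can be isotoped off the other support. Since the supports cannot be made disjoint, they coincide and form a pair of pants. By Lemma 7.1, the indicator function of the product of the two orbits works. ∎

**Proof of Theorem D.** Let $m\varphi\ne m'\varphi'$. If $\varphi\ne\varphi'$, use the retraction to $\mathcal I$ followed by some $\rho_k$. So assume $m\ne m'$.

An element of $\mathbb M(V)$ is determined by its projections to single letters and to non-adjacent pairs of letters [CP]. A word in two letters is determined by the numbers of occurrences of its alternating subsequences. Indeed, these numbers determine its image in the free monoid generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

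So some word $u_1\cdots u_r$, whose consecutive letters are distinct and non-adjacent, occurs as a subsequence a different number of times in $m$ and in $m'$.

Choose $f_j\in\mathcal P$ equal to $1$ at $u_j$ and to $0$ at all other letters of $m$ and $m'$. Choose $e_j$ for the pair $(u_j,u_{j+1})$ by Lemma 7.2. Put
$$p(y_1,\dots,y_r)=\prod_{j\le r}f_j(y_j)\prod_{j<r}e_j(y_j,y_{j+1}),$$
and for $x_i\in V$ and $\theta\in\mathcal I$ put
$$\Phi(x_1\cdots x_l\,\theta)=\sum_{i_1<\dots<i_r}p(x_{i_1},\dots,x_{i_r}).$$
If $x_i$ and $x_{i+1}$ are adjacent vertices, every term involving both indices vanishes. So exchanging these letters does not change $\Phi$. Thus $\Phi$ is well defined on $\mathcal{IC}$, and by construction $\Phi(m\varphi)\ne\Phi(m'\varphi')$.

Choose a finite-dimensional $\mathcal I$-submodule $W\subset\mathcal P$ with $p\in W^{\otimes r}$. Let $\mathcal T=\bigoplus_{j\le r}(W^*)^{\otimes j}$ be the truncated tensor algebra. Let $\mathcal I$ act on it diagonally. As in the Magnus expansion, let $x\in V$ act by left multiplication by $1+\mathrm{ev}_x$.

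This is a unitriangular representation of $(\text{free monoid on }V)\rtimes\mathcal I$, and $\Phi$ is one of its matrix coefficients. Hence the linear extension of $\Phi$ vanishes on $J^d$, where $J$ is the augmentation ideal of $\mathbb Q[\mathcal{IC}]$ and $d=\dim\mathcal T$. The two elements therefore have different images in the torsion-free nilpotent group $1+J/J^d$.

The last assertion of the theorem follows because products of torsion-free nilpotent groups are bi-orderable. ∎

## 8. The space of string links

Let $X$ be the exterior of $L$. It is irreducible, and $\partial X$ is connected of genus $n\ge2$.

The group $\mathrm{Diff}_\partial(D^2\times I)$ is contractible [H]. It acts transitively on the component of a framed tubular neighbourhood of $L$, with stabilizer $\mathrm{Diff}_\partial(X)$. So $\mathcal E(L)\simeq B\mathrm{Diff}_\partial(X)$, as in [B1, BK]. This space is aspherical by theorems of Hatcher and Ivanov; see [HM, Main Theorem]. The same holds for long knots. It therefore suffices to study the group $\mathcal G(X)=\pi_0\mathrm{Diff}_\partial(X)$.

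A *knot system* in $X$ is a finite family of disjoint submanifolds $E_j\subset\operatorname{int}X$, each bounded by an incompressible torus, such that every incompressible torus in $Y=X\smallsetminus\bigcup\operatorname{int}E_j$ is parallel to some $\partial E_j$. Since $X\subset S^3$, each $E_j$ is the exterior of a nontrivial knot $K_j$.

To obtain a knot system, take a maximal family of disjoint, pairwise non-parallel incompressible tori. Each torus bounds a submanifold missing $\partial X$, and the outermost of these submanifolds form a knot system. They are the outermost knot exteriors of Theorem E.

**Proposition 8.1.** *A knot system is unique up to isotopy, and extension by the identity is an isomorphism $\prod_j\mathcal G(E_j)\to\mathcal G(X)$.*

*Proof.* We use three results.

- By Thurston's hyperbolization theorem (see [Ka]), $Y$ minus its boundary tori is $(\mathbb H^3\cup\Omega)/\Lambda$ for a geometrically finite Kleinian group $\Lambda$, with $\Omega/\Lambda=\partial X$.
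- By Marden's isomorphism theorem [Ma], a conformal automorphism of $\Omega$ that normalizes such a group $\Lambda$ is a Möbius transformation.
- By Waldhausen [W, Theorem 7.1], a diffeomorphism of a Haken manifold that is homotopic to the identity rel boundary is isotopic to the identity rel boundary.

*Uniqueness.* Let $\{E_i'\}$ be another knot system. Since $Y$ is hyperbolic, it has no essential annulus with both ends on tori. So the tori $\partial E'_i$ can be isotoped off the tori $\partial E_j$, and then into the interior of $\bigcup E_j$. Now each $\partial E_j$ lies in the complement of the second system, so it is parallel to some $\partial E_i'$. Thus the two systems differ by collars.

*Surjectivity.* Let $g\in\mathrm{Diff}_\partial(X)$. By uniqueness we may assume $g(Y)=Y$. Choose a lift of $g|_Y$ to $\mathbb H^3\cup\Omega$ that is the identity on one component of $\Omega$. It covers the identity of $\partial X$, so it is conformal on $\Omega$. By Marden's theorem it is the identity on all of $\Omega$. Hence it commutes with $\Lambda$, and $g$ acts trivially on $\pi_1(Y,x)$ for $x\in\partial X$.

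The cusp subgroups are self-normalizing and pairwise non-conjugate. So $g$ preserves each torus $\partial E_j$, and we may isotope it to be the identity there. An arc $\alpha_j\subset Y$ from $x$ to $\partial E_j$ is then sent to $\alpha_jt_j$, where $t_j$ centralizes $\pi_1\partial E_j$ and so lies in it. An isotopy of $X$ that translates $\partial E_j$ along itself removes $t_j$.

Now $g|_Y$ is the identity on $\partial Y$ and fixes every path with ends on $\partial Y$ up to homotopy. Since $Y$ is aspherical, $g|_Y$ is homotopic to the identity rel $\partial Y$. By Waldhausen's theorem, $g$ is isotopic to a diffeomorphism supported in $\bigcup E_j$.

*Injectivity.* Suppose $g$ is supported in $\bigcup E_j$ and is trivial in $\mathcal G(X)$. It fixes the arcs $\alpha_j$ and acts trivially on $\pi_1(X,x)$, so it acts trivially on each $\pi_1E_j$. The manifold $E_j$ is aspherical with connected boundary. So $g|_{E_j}$ is homotopic, and hence isotopic, to the identity rel boundary. ∎

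**Proof of Theorem E.** Part (1) follows from Proposition 8.1.

For (2) we may assume $\beta=1$. We write $X_i$ also for the exterior of the block $X_i$.

Suppose $X_i=\iota_a(Z)$ is annular. Push $Z$ into the interior. Its complement has fundamental group $\pi_1\Sigma_n*_{\langle a\rangle}\mathbb Z^2$. Since $\langle a\rangle$ is malnormal in the free group $\pi_1\Sigma_n$, every subgroup isomorphic to $\mathbb Z^2$ is conjugate into the second factor. So $Z$ is a knot system for $X_i$. This proves the last assertion of (2).

Now choose a knot system in each $X_i$. By Proposition 8.1, it suffices to show that their union is a knot system in $X$.

Let $T$ be an incompressible torus in the complement of this union, meeting the levels between the blocks minimally. If $T$ misses these levels, it is parallel to one of the chosen tori. Otherwise the levels cut $T$ into annuli. By Lemma 3.1(c), the curves of $T$ in any one level are parallel.

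Let $X_i$ and $X_j$, with $i<j$, be the first and last blocks that $T$ meets. An annulus of $T\cap X_i$ has both ends on the top of $X_i$, parallel to a curve $c$. It cuts off a cylinder $E$ as in Lemma 3.2. If $E$ were a product, it would be a solid torus containing no member of the knot system, and we could reduce the intersection.

So $X_i=X'w$, where $w$ is an annular block with core $c$. By Theorem A the letters of $w$ are letters of $X_i$. Hence $X_i$ is an annular block with core $c$.

For $i<l<j$, the intersection $T\cap X_l$ contains a product annulus. Inductively, its bottom is $c$. By Proposition 4.3(a), $c$ can be isotoped off the support of $X_l$. By Lemma 3.1(c), the top of the annulus is then $c$ again. Finally, the argument used for $X_i$ shows that $X_j$ is an annular block with core $c$.

Thus $X_i$ commutes with all the intermediate blocks and can be merged with $X_j$. This contradicts the minimality of $s$. ∎
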